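\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Non-Newtonian thin films in any dimension]{Non-Newtonian thin films in any space dimension: global existence, energy-dissipation equality and lift-off}
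\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global non-negative weak solutions to the power-law thin-film equation
\[
\partial_t u+\Div\bigl(m(u)|\nabla\Delta u-G''(u)\nabla u|^{\alpha-1}(\nabla\Delta u-G''(u)\nabla u)\bigr)=0
\]
in smooth bounded domains of any dimension, for all $\alpha>0$, convex potentials $G$ and non-negative initial values of finite energy. The mobilities covered include $u^n$ with $0<n<2\alpha+1$ and the Navier-slip mobility. To our knowledge, existence for $\alpha\neq1$ was known only in one dimension. For $\frac\alpha2<n<2\alpha+1$ the solutions follow a gradient flow and satisfy the energy-dissipation equality, also in the presence of contact lines. On convex domains and for $G\equiv0$ we deduce decay rates and lift-off properties for initial values of any size. The proofs rest on a Bernis inequality which holds in every dimension, for every integrability exponent and in the optimal range of weights.
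\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the doubly-degenerate fourth-order problem
\begin{equation}\label{PDE}
\begin{cases}
\partial_t u+\Div\bigl(m(u)|F[u]|^{\alpha-1}F[u]\bigr)=0, & t>0,\ x\in\Omega,\\
\nabla u\cdot\nu=m(u)|F[u]|^{\alpha-1}F[u]\cdot\nu=0, & t>0,\ x\in\partial\Omega,\\
u(0,x)=u_0(x), & x\in\Omega,
\end{cases}
\end{equation}
where
\[
F[u]=\nabla\Delta u-G''(u)\nabla u .
\]
The unknown $u\ge0$ is the height of a film of power-law fluid above a smooth bounded domain $\Omega\subset\R^d$, $d\ge1$, with outer normal $\nu$. The function $m$ is the mobility, $G$ is a potential and $\alpha>0$ is the flow-behaviour exponent.

Gladbach, Jansen and Lienstromberg \cite{GJL} proved that \eqref{PDE} has global non-negative weak solutions if $d=1$. In that case the energy controls a H\"older norm. Approximate solutions therefore converge uniformly, and the nonlinear flux can be identified on cylinders inside the open set $\{u>0\}$. This argument is lost already in the physical dimension $d=2$, and the entropy estimates which replace it for Newtonian fluids are not available for $\alpha\ne1$. Our purpose is to remove the restriction on the dimension. We do so by localising in the film height instead of in space.

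\subsection{Physical background and main assumptions}

The fluid is shear-thickening for $\alpha<1$, Newtonian for $\alpha=1$ and shear-thinning for $\alpha>1$. The energy and the dissipation associated with \eqref{PDE} are
\[
E[u]=\int_\Omega\tfrac12|\nabla u|^2+G(u)\dd x,\qquad D[u]=\int_{\{u>0\}}m(u)|F[u]|^{\alpha+1}\dd x .
\]
As in \cite{GJL}, we assume throughout that
\[
G\in C([0,\infty))\cap C^2((0,\infty))\quad\text{is convex and non-negative.}
\]
No growth condition is imposed on $G$. The mobility is continuous on $[0,\infty)$ with $m(0)=0$. For existence we require that, with constants $c,C>0$ and for all $s\ge0$,
\begin{equation}\label{m1}\tag{$m1$}
c\,s^n\le m(s)\le C(1+s^N),\qquad\text{where } 0<n<2\alpha+1,\quad 0<N<n+\alpha+1 .
\end{equation}
For the gradient-flow structure we use the stronger condition
\begin{equation}\label{m2}\tag{$m2$}
c\,(s^{n_1}+s^{n_2})\le m(s)\le C(s^{n_1}+s^{n_2}),\qquad\text{where }\tfrac\alpha2<n_1\le n_2<2\alpha+1 .
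\end{equation}
The Navier-slip mobility $\lambda s^{\alpha+1}+s^{\alpha+2}$, $\lambda>0$, satisfies \eqref{m1} for every $\alpha>0$. For $\alpha>1$, both this mobility and the no-slip mobility $s^{\alpha+2}$ satisfy \eqref{m2}.

The bound $n<2\alpha+1$ has a physical meaning. For $m(s)=s^n$, a wedge moving with constant speed dissipates energy at a rate proportional to $\int_0 s^{(\alpha+1-n)/\alpha}\dd s$. Thus $n<2\alpha+1$ is exactly the regime without the no-slip paradox \cite{HS}.

\subsection{Main results of the paper}

Let $d\ge1$ and $\alpha>0$, and let $0\le u_0\in H^1(\Omega)$ have finite energy. We show the following.
\begin{itemize}
\item Under \eqref{m1}, problem \eqref{PDE} has a global non-negative weak solution which satisfies the energy-dissipation inequality. This is our main result, Theorem \ref{thm:main}.
\item Under \eqref{m2}, solutions with zero contact angle exist, are characterised as gradient flows of $E$, and all satisfy the energy-dissipation \emph{equality} (Theorem \ref{thm:GF}). In \cite{GJL} this structure is obtained for positive solutions in one dimension.
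\item If $G\equiv0$, $m(s)=s^n$ satisfies \eqref{m2}, $\Omega$ is convex and $d\le4$, these solutions converge to the flat film at explicit rates, whatever the size of $E[u_0]$. If $d=1$ or $\alpha<1$, they lift off uniformly in finite time (Theorem \ref{thm:lift}).
\end{itemize}
Two questions are left open. For $d\geq 2$ we do not treat mobilities $s^n$ with $n\ge2\alpha+1$, which \cite{GJL} allows for $d=1$. For $d\ge2$ and $\alpha\ge1$ we do not prove positivity at \emph{all} large times.

\step{\textsc{Bernis inequalities.}} The basic estimate is Theorem \ref{thm:Bernis}. On a convex domain it reads
\[
\int_\Omega u^{l-2r}|\nabla u|^{3r}+u^{l-\frac r2}|D^2u|^{\frac{3r}2}\dd x\le C\int_\Omega u^l|F[u]|^r\dd x,\qquad r>1,\quad \tfrac{r-1}2<l<2r-1 .
\]
The point of the proof is a separate estimate for the positive part of $\Delta u$, which removes the dimension from the range of exponents. The constant does not depend on the convex potential. We may therefore keep approximate solutions positive by a singular potential, as is done in \cite{GJL}.

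\step{\textsc{Gradient-flow structure.}} By the Bernis inequality, smooth truncations of $u$ have three derivatives on all of $\Omega$, so their energies can be differentiated in time. Under \eqref{m2} the same inequality controls the error made by truncating. This yields a chain rule for $E$, which identifies the flux.

\step{\textsc{General mobilities.}} Under \eqref{m1} we approximate $m$ by mobilities satisfying \eqref{m2}. A parabolic div-curl lemma then shows that $F[u]$ converges almost everywhere on the positivity set.

\subsection{Related results}\leavevmode

\step{\textsc{Weak solutions.}} The Newtonian theory begins with \cite{BF} for $d=1$; for higher dimensions see \cite{EG,DGG,Gr04}. For power-law fluids in one dimension, Ansini and Giacomelli \cite{AG} treated the shear-thinning case with $G\equiv0$, including zero contact angles and convergence to the mean. The case of all $\alpha>0$ with a potential is due to \cite{GJL}, where lift-off is shown below an energy threshold. Decay rates near positive constants are derived in \cite{JLN}, and strong solutions near a wedge are constructed in \cite{GLN}. Both of these works are one-dimensional as well.

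\step{\textsc{Bernis inequalities.}} For $d=1$ these go back to Bernis \cite{Be}; the range $\frac{r-1}2<l<2r-1$ with $r\ge\frac43$ is in \cite{AG}. For $r=2$ and $d\ge2$, Gr\"un \cite{Gr01} obtained a smaller range of $l$, and Giacomelli, Gr\"un and Utley \cite{GGU} recently reached the optimal range $\frac12<l<3$ on convex domains. The closest work for $r\ne2$ is that of Lienstromberg and Nik \cite{LN}. They consider convex domains, $G\equiv0$, $2\le r<\frac{19}3$ and a smaller, dimension-dependent range of $l$, and they name existence of weak solutions as a prospective application. Methods borrowed from other sources are credited where they are used.

\subsection{Outline of the paper}

Section \ref{sec:Bernis} contains the Bernis inequality. In Section \ref{sec:GF} we discretise time, prove the chain rule and solve \eqref{PDE} under \eqref{m2}. Section \ref{sec:general} treats \eqref{m1}, and Section \ref{sec:lift} the long-time behaviour.

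\subsection{Notation}

We write $p=\alpha+1$, $\Psi(\xi)=|\xi|^{\alpha-1}\xi$ and $Q_T=(0,T)\times\Omega$. The mean of $u$ over $\Omega$ is $\bar u$, and $r'$ is the exponent conjugate to $r$. For $1<r<\infty$ let $W^3_{r,B}(\Omega)$ consist of all $v\in W^3_r(\Omega)$ with $\nabla v\cdot\nu=0$ on $\partial\Omega$. We use $L_r$-regularity for the Neumann Laplacian \cite{ADN}, with the estimates
\begin{equation}\label{ADN}
\|v-\bar v\|_{W^2_r}\le C\|\Delta v\|_{L_r},\qquad \|v-\bar v\|_{W^3_r}\le C\|\nabla\Delta v\|_{L_r}\qquad\text{if }\nabla v\cdot\nu=0\text{ on }\partial\Omega .
\end{equation}
By the Gagliardo--Nirenberg inequality, $W^3_{r,B}\cap L_\infty$ is contained in $W^2_{3r/2}\cap W^1_{3r}$. Hence it is stable under composition with smooth functions.

Let $\cT$ be the set of all $\beta\in C^\infty([0,\infty))$ such that $\beta'$ has compact support in $(0,\infty)$, and put
\[
\cW_r=\bigl\{u\in H^1(\Omega);\ u\ge0,\ \beta(u)\in W^3_{r,B}(\Omega)\text{ for all }\beta\in\cT\bigr\}.
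\]
For $0<\delta<\frac12$ we fix $\beta_\delta\in\cT$ such that, with $C$ independent of $\delta$,
\[
\beta_\delta(s)=s\text{ on }[2\delta,\tfrac1\delta],\qquad \supp\beta_\delta'\subset[\delta,\tfrac2\delta],\qquad 0\le\beta_\delta'\le1,\qquad s|\beta_\delta''|+s^2|\beta_\delta'''|\le C .
\]
Then $\delta\le\beta_\delta\le2/\delta$, and $s/2\le\beta_\delta(s)\le2s$ on $\supp\beta_\delta'$. For $u\in\cW_r$, the second and third derivatives of $u$ on $\{2\delta<u<1/\delta\}$ are by definition those of $\beta_\delta(u)$. By locality of weak derivatives, this defines them, and hence $F[u]$, almost everywhere on $\{u>0\}$. Expressions containing derivatives of $u$ are set equal to zero on $\{u=0\}$. We abbreviate
\[
\cB_{r,l}[u]=\int_\Omega u^{l-2r}|\nabla u|^{3r}+u^{l-\frac r2}|D^2u|^{\frac{3r}2}\dd x,\qquad \Xi[u]=\frac{|\nabla u||D^2u|}{u}+\frac{|\nabla u|^3}{u^2},
\]
and $N_\delta=\{\delta\le u\le2\delta\}\cup\{1/\delta\le u\le2/\delta\}$. Note that $\one_{N_\delta}\to0$ pointwise as $\delta\to0$.

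We call $(r,l)$ a \emph{Bernis pair} if $r>1$ and $\frac{r-1}2<l<2r-1$. For such a pair, $\cB_{r,l}$ is infinite on a wedge, so its finiteness is a weak form of the zero-contact-angle condition. If $d\le3$ and $\cB_{r,l}[u]<\infty$, then $u^{(l+r)/(3r)}\in W^1_{3r}(\Omega)$ is continuous. The derivatives above are then the distributional ones on the open set $\{u>0\}$.

\begin{definition}\label{def:weak}
A pair $(u,j)$, with $0\le u\in C([0,\infty);L_2(\Omega))$ and $j\in L_1(Q_T;\R^d)$ for all $T$, solves the \emph{continuity equation} if
\begin{equation}\label{CE}
\int_\Omega\bigl(u(t)-u(0)\bigr)\varphi\dd x=\iint_{Q_t}j\cdot\nabla\varphi\qquad\text{for all }t>0,\ \varphi\in C^1(\bar\Omega).
\end{equation}
We call $u$ a \emph{weak solution} to \eqref{PDE} if $u(0)=u_0$, $u(t)\in\cW_r$ for some $r>1$ and almost all $t$,
\[
\sup_{t\geq 0}E[u(t)]+\int_0^\infty D[u]\dd t<\infty,
\]
and $\bigl(u,m(u)\Psi(F[u])\bigr)$ solves the continuity equation.
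\end{definition}

As in \cite{BF,GJL}, the flux is thus integrated over the positivity set. Solutions to \eqref{CE} conserve mass.

\section{Bernis inequalities in the optimal range}\label{sec:Bernis}

In this section $(r,l)$ is a Bernis pair and $\gamma=l+r$, so that $1<\gamma<3r$. We begin with some elementary bounds. For $u\in\cW_r$ and $\beta\in\cT$ we have $\beta=\beta\circ\beta_\delta$ for small $\delta$, and therefore
\begin{equation}\label{chain3}
\begin{split}
\nabla\Delta\beta(u)&=\beta'(u)\nabla\Delta u+\beta''(u)\bigl(\Delta u\,\nabla u+2D^2u\nabla u\bigr)+\beta'''(u)|\nabla u|^2\nabla u\\
&=:\beta'(u)F[u]+R_\beta[u].
\end{split}
\end{equation}
The remainder $R_\beta[u]$ is a continuous function of $(u,\nabla u,D^2u)$ and vanishes where $u\notin\supp\beta'$.

\begin{lemma}\label{lem:elem}
For $u\in\cW_r$, $\beta\in\cT$ and $\eps>0$ the following holds.
\begin{itemize}
\item[(i)] $\int_\Omega u^l\,\Xi[u]^r\dd x\le C\cB_{r,l}[u]$.
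\item[(ii)] $\int_\Omega u^\gamma\dd x\le\eps\int_\Omega u^{l-2r}|\nabla u|^{3r}\dd x+C_\eps\bar u^\gamma$ and $\int_\Omega|\nabla u|^\gamma\dd x\le\cB_{r,l}[u]+\int_\Omega u^\gamma\dd x$.
\item[(iii)] $\|R_\beta[u]\|_{L_r}^r+\|\beta(u)\|_{W^3_r}^r\le C_{\beta,G}\bigl(1+\cB_{r,l}[u]+\|\beta'(u)F[u]\|_{L_r}^r\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Young's inequality with exponents $3$ and $\frac32$. For (ii), apply Ehrling's inequality $\|v\|_{L_{3r}}^{3r}\le\eps\|\nabla v\|_{L_{3r}}^{3r}+C_\eps\|v\|_{L_1}^{3r}$ to $v=\beta_\delta(u)^{\gamma/(3r)}$, use Jensen's inequality in the last term and let $\delta\to0$. The second bound in (ii) follows from $y^\gamma\le1+y^{3r}$ with $y=|\nabla u|/u$. Part (iii) follows from (i), \eqref{chain3} and \eqref{ADN}.
\end{proof}

\begin{theorem}[Bernis inequality]\label{thm:Bernis}
Let $d\ge1$, $r>1$ and $\frac{r-1}2<l<2r-1$. Put $\kappa=0$ if $\Omega$ is convex and $\kappa=1$ otherwise. There is $C=C(r,l,\Omega)$ such that
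\begin{equation}\label{Bernis}
\cB_{r,l}[u]\le C\int_\Omega u^l|\nabla\Delta u-g\nabla u|^r\dd x+C\kappa\,\bar u^{\,l+r}
\end{equation}
for every $u\in\cW_r$ with $\cB_{r,l}[u]<\infty$ and every measurable $g\ge0$ which is bounded on each set $\{\delta\le u\le1/\delta\}$.
\end{theorem}

The integrations by parts in steps (i) and (ii) below are those of \cite{Gr01,LN}. We combine them with the one-sided estimate of step (iii).

\begin{proof}
Until step (vi) we assume that $u\in C^\infty(\bar\Omega)$ is positive with $\nabla u\cdot\nu=0$ on $\partial\Omega$. Set
\[
k=\tfrac{3r}2-1>\tfrac12,\qquad b=l-\tfrac r2>-\tfrac12,\qquad a=b-k+1=l-2r+2<1,
\]
and
\[
\dd\mu=u^b\dd x,\qquad z=\frac{|\nabla u|^2}u,\qquad f=(\Delta u)_+,\qquad e=\frac{\nabla u}{|\nabla u|},\qquad A=e\cdot D^2u\,e .
\]
Then $\cB_{r,l}[u]=\int z^{k+1}+|D^2u|^{k+1}\dd\mu$. Consider
\begin{gather*}
X=\int z^{k+1}\dd\mu,\qquad U=\int f^{k+1}\dd\mu,\qquad Z=\int z^kA\dd\mu,\\
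Y=\int z^{k-1}\bigl(|D^2u|^2+(2k-2)|D^2u\,e|^2\bigr)\dd\mu ,
\end{gather*}
where integrals involving $e$ or a power $k-1$ are taken over $\{\nabla u\neq0\}$. Since $|D^2u|\ge|D^2u\,e|\ge|A|$,
\begin{equation}\label{Ylow}
Y\ge(2k-1)\int z^{k-1}A^2\dd\mu,\qquad Y\ge\min\{1,2k-1\}\int z^{k-1}|D^2u|^2\dd\mu .
\end{equation}
Let $I$ be the integral on the right-hand side of \eqref{Bernis}. We write $P\preceq Q$ if for every $\eps>0$ there is $C_\eps=C(\eps,r,l,\Omega)$ with
\[
P\le Q+\eps(X+Y+U)+C_\eps(I+\kappa\bar u^\gamma).
\]
Put $\omega=|\nabla u||\nabla\Delta u-g\nabla u|$. As $g\ge0$, we have $-\nabla u\cdot\nabla\Delta u\le\omega$. Moreover $|\nabla u|=(uz)^{1/2}$ and $(k-\frac12)r'=k+1$. Hence H\"older's inequality gives, for every function $y\ge z$,
\begin{equation}\label{Hoelder}
\int y^{k-1}\omega\dd\mu\le\Bigl(\int y^{k+1}\dd\mu\Bigr)^{1/r'}I^{1/r}.
\end{equation}

\step{(i) First identity.} For $\eta>0$, the field $u^a(|\nabla u|^2+\eta)^{k-1}D^2u\nabla u$ has divergence
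\[
u^a(|\nabla u|^2+\eta)^{k-1}\Bigl[|D^2u|^2+(2k-2)\frac{|D^2u\nabla u|^2}{|\nabla u|^2+\eta}+azA+\nabla u\cdot\nabla\Delta u\Bigr].
\]
Differentiating the boundary condition tangentially gives $\nu\cdot D^2u\nabla u=-\mathrm{II}(\nabla u,\nabla u)\le C\kappa|\nabla u|^2$ on $\partial\Omega$, where $\mathrm{II}$ is the second fundamental form. We integrate and let $\eta\to0$. The first two terms in the bracket have a non-negative sum, so Fatou's lemma applies to them. The other terms converge by dominated convergence, because $2k>1$. Since $u^a|\nabla u|^{2k-2}=u^bz^{k-1}$, we obtain
\[
Y+aZ\le\int z^{k-1}\omega\dd\mu+C\kappa\int_{\partial\Omega}u^a|\nabla u|^{2k}\dd\mathcal H^{d-1}.
\]
In particular $Y<\infty$. By the trace inequality in $W^1_1(\Omega)$, Young's inequality and \eqref{Ylow}, the boundary integral is at most
\[
C\int uz^k+u^{\frac12}z^{k+\frac12}+u^{\frac12}z^{k-\frac12}|D^2u|\dd\mu\le\eps(X+Y)+C_\eps\int_\Omega u^\gamma\dd x .
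\]
With Lemma \ref{lem:elem} (ii) and \eqref{Hoelder} we conclude that
\begin{equation}\label{id1}
Y\preceq-aZ .
\end{equation}

\step{(ii) Second identity.} Integrating the divergence of $u^{a-1}|\nabla u|^{2k}\nabla u$ gives
\begin{equation}\label{id2}
(1-a)X=2kZ+\int z^k\Delta u\dd\mu .
\end{equation}

\step{(iii) The positive part of the Laplacian.} Every Lipschitz function $\psi$ satisfies
\begin{equation}\label{id3}
\int\psi\,(\Delta u+bz)\dd\mu=-\int\nabla\psi\cdot\nabla u\dd\mu .
\end{equation}
We claim that
\begin{equation}\label{Uest}
U+b\int f^kz\dd\mu\preceq0 .
\end{equation}
If $k\ge1$, take $\psi=f^k$ and apply \eqref{Hoelder} with $y=f+z$. If $k<1$, take $\psi=(f+\eps z+\eta)^k$. Since $\nabla z\cdot\nabla u=z(2A-z)$, on $\{\nabla u\neq0\}$ we have
\[
-\nabla\psi\cdot\nabla u\le(\eps z)^{k-1}\omega+\eps^kz^k(2|A|+z).
\]
Let $\eta\to0$ and use $0\le(f+\eps z)^k-f^k\le\eps^kz^k$. It follows that the left-hand side of \eqref{Uest} is at most
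\[
\eps^{k-1}\int z^{k-1}\omega\dd\mu+C\eps^k\int z^k\bigl(z+|D^2u|\bigr)\dd\mu\le\eps^{k-1}X^{1/r'}I^{1/r}+C\eps^k(X+Y).
\]
This proves \eqref{Uest}.

Since $1-a=k-b>\max\{0,-b\}$ and $-b<\frac12$, we can fix $\vartheta$ with
\[
\max\{0,-b\}<\vartheta<\min\{\tfrac12,1-a\}.
\]
By \eqref{Uest} and Young's inequality, $U\preceq\int f^k\,\vartheta z\dd\mu\le\frac k{k+1}U+\frac1{k+1}\vartheta^{k+1}X$. Hence $U\preceq\vartheta^{k+1}X$. Applying Young's inequality once more,
\[
\int(\vartheta z)^k\Delta u\dd\mu\le\tfrac k{k+1}\vartheta^{k+1}X+\tfrac1{k+1}U\preceq\vartheta^{k+1}X .
\]
We insert this into \eqref{id2} and find
\begin{equation}\label{XZ}
\tau X\preceq Z,\qquad\text{where }\tau=\frac{1-a-\vartheta}{2k}>0 .
\end{equation}

\step{(iv) Absorption.} From $A^2\ge2\tau zA-\tau^2z^2$, \eqref{Ylow} and \eqref{XZ} we get $(2k-1)\tau Z\preceq Y$. By \eqref{id1}, this gives $\bigl((2k-1)\tau+a\bigr)Z\preceq0$. The coefficient is positive, because
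\[
2k\bigl((2k-1)\tau+a\bigr)=(2k-1)(1-\vartheta)+a>k-\tfrac12+a=b+\tfrac12>0 .
\]
Thus $Z\preceq0$. Now \eqref{XZ} gives $X\preceq0$ and $-Z\preceq0$, whence $Y\preceq0$ and $U\preceq0$. Choosing $\eps=\frac12$ in $X+Y+U\preceq0$, we arrive at
\begin{equation}\label{XY}
X+Y\le C(I+\kappa\bar u^\gamma).
\end{equation}

\step{(v) Second derivatives.} Let $k<1$. Then $|D^2u|^{k+1}\le z^{k+1}+z^{k-1}|D^2u|^2$ on $\{\nabla u\ne0\}$, while $D^2u=0$ almost everywhere on $\{\nabla u=0\}$. So \eqref{Bernis} follows from \eqref{Ylow} and \eqref{XY}.

Let $k\ge1$. We take $\psi=|\Delta u|^{k-1}\Delta u$ in \eqref{id3} and $y=|\Delta u|+z$ in \eqref{Hoelder}. Young's inequality then gives $\int|\Delta u|^{k+1}\dd\mu\le C(X+I)$. The function $v=u^{1+b/(k+1)}$ satisfies the Neumann condition, and
\[
D^2v=\bigl(1+\tfrac b{k+1}\bigr)u^{\frac b{k+1}}\Bigl(D^2u+\tfrac b{k+1}\frac{\nabla u\otimes\nabla u}u\Bigr).
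\]
The first estimate in \eqref{ADN}, with exponent $k+1$, yields $\int|D^2u|^{k+1}\dd\mu\le C(X+I)$. Together with \eqref{XY} this is \eqref{Bernis}.

\step{(vi) Approximation.} Suppose first that $u\in W^3_{r,B}(\Omega)$ lies between two positive constants and that $g$ is bounded. The Neumann heat flow provides smooth functions with the same bounds which converge to $u$ in $W^3_{r,B}(\Omega)$. So \eqref{Bernis} holds for $u$ by Fatou's lemma.

In the general case we apply this to $\beta_\delta(u)$ and $g\one_{\{\delta\le u\le2/\delta\}}$. By \eqref{chain3},
\[
\beta_\delta(u)^l|\nabla\Delta\beta_\delta(u)-g\nabla\beta_\delta(u)|^r\le Cu^l|\nabla\Delta u-g\nabla u|^r+Cu^l\,\Xi[u]^r\one_{N_\delta}.
\]
Since $\cB_{r,l}[u]<\infty$, the integral of the last term tends to zero by Lemma \ref{lem:elem} (i). Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{remark}
Inequality \eqref{Bernis} fails at both endpoints of the range, already for $g=0$. Let $\varphi\in C^\infty(\bar\Omega)$ equal $1$ near $\partial\Omega$ and attain $0$ as a regular value. For $l=\frac{r-1}2$ take $u=\varphi^2+\eps^2$. For $l=2r-1$ take $u=(\varphi^2+\eps^2)^{1/2}$, so that $|\nabla\Delta u|\le C(1+\eps^2u^{-4})$. In both cases the right-hand side of \eqref{Bernis} stays bounded as $\eps\to0$. However, $u^{l-2r}|\nabla u|^{3r}$ converges to a multiple of the non-integrable function $|\nabla\varphi|^{3r}/|\varphi|$.
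\end{remark}

\section{Time discretisation and gradient-flow structure}\label{sec:GF}

\subsection{Existence and regularity for a single time step}

For $0<\sigma<\frac14$ choose a convex function $V_\sigma\in C^2((\sigma,1/\sigma))$ which vanishes on $[2\sigma,1/(2\sigma)]$ and tends to $+\infty$ at both ends of its domain. Let $E^\sigma$ be the energy with potential $G_\sigma=G+V_\sigma$. This is a two-sided version of the modification in \cite{GJL}. Unlike there, we evaluate the mobility at the new time, so that Theorem \ref{thm:Bernis} applies to every step.

\begin{lemma}\label{lem:step}
Let $h>0$ and let $u^*\in H^1(\Omega)$ take values in a compact subset of $(\sigma,1/\sigma)$. Then there is $u\in W^3_{p,B}(\Omega)\cap C^1(\bar\Omega)$ with values in $(\sigma,1/\sigma)$ such that $F^\sigma=\nabla\Delta u-G_\sigma''(u)\nabla u$ satisfies
\[
\int_\Omega(u-u^*)\varphi\dd x=h\int_\Omega m(u)\Psi(F^\sigma)\cdot\nabla\varphi\dd x\quad\text{for all }\varphi\in W^1_p(\Omega)
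\]
and
\[
E^\sigma[u]+h\int_\Omega m(u)|F^\sigma|^p\dd x\le E^\sigma[u^*].
\]
\end{lemma}

\begin{proof}
We define a map $v\mapsto\pi\mapsto w$ on the closed convex set
\[
K=\{v\in L_2(\Omega);\ \sigma\le v\le1/\sigma,\ \bar v=\bar u^*\}.
\]

\step{(i) The pressure.} For $v\in K$, the function $m(v)$ lies between two fixed positive constants. By strictly convex minimisation there is a unique $\pi\in W^1_p(\Omega)$ with $\bar\pi=0$ and
\begin{equation}\label{pressure}
h\int_\Omega m(v)\Psi(\nabla\pi)\cdot\nabla\varphi\dd x=\int_\Omega(u^*-v)\varphi\dd x\quad\text{for all }\varphi\in W^1_p(\Omega).
\end{equation}
The choice $\varphi=\pi$ bounds $\pi$ in $W^1_p(\Omega)$. The choice $\varphi=(\pm\pi-s)_+$ gives $\int|\nabla\varphi|^p\le C\int\varphi$ for all levels $s$. The De Giorgi--Stampacchia iteration therefore yields $\|\pi\|_{L_\infty}\le\Lambda$, with $\Lambda$ independent of $v$.

If $v_i\to v$ in $K$, subtracting the equations shows that $\int(\Psi(\nabla\pi_i)-\Psi(\nabla\pi))\cdot\nabla(\pi_i-\pi)\to0$. Hence $\nabla\pi_i\to\nabla\pi$ in measure. By the two bounds, $\pi_i\to\pi$ in $L_2(\Omega)$.

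\step{(ii) The height.} Choose $\sigma<s_-<\bar u^*<s_+<1/\sigma$ with $G_\sigma'(s_\pm)=G_\sigma'(\bar u^*)\pm(2\Lambda+1)$. Let $\tilde G\in C^1(\R)$ be the convex function which equals $G_\sigma$ on $[s_-,s_+]$ and is affine on either side. Let $w$ minimise $\int\frac12|\nabla w|^2+\tilde G(w)-\pi w$ among the functions in $H^1(\Omega)$ with mean $\bar u^*$. Then, for some $\lambda\in\R$,
\begin{equation}\label{height}
-\Delta w+\tilde G'(w)=\pi+\lambda\quad\text{in }\Omega,\qquad\nabla w\cdot\nu=0\quad\text{on }\partial\Omega .
\end{equation}
Thus $w\in W^2_q(\Omega)$ for all $q<\infty$, and $w\in C^1(\bar\Omega)$. Testing with $(w-s)_+$ for $s<\max w$ gives $\tilde G'(s)\le\lambda+\Lambda$. Likewise $\tilde G'(s)\ge\lambda-\Lambda$ for $s>\min w$. So $\tilde G'$ oscillates by at most $2\Lambda$ on $[\min w,\max w]$. As this interval contains $\bar u^*$, we get $s_-<w<s_+$, and in particular $w\in K$. Since $\tilde G'$ is monotone, the map $\pi\mapsto w$ is Lipschitz from $L_2(\Omega)$ to $H^1(\Omega)$.

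\step{(iii) Conclusion.} By Schauder's theorem, $v\mapsto w$ has a fixed point $u$. From \eqref{height} we obtain $\Delta u\in W^1_p(\Omega)$, hence $u\in W^3_{p,B}(\Omega)$, and $F^\sigma=-\nabla\pi$. The asserted equation is now \eqref{pressure}. Finally, convexity, \eqref{height} and \eqref{pressure} give
\[
E^\sigma[u^*]-E^\sigma[u]\ge\int_\Omega(\pi+\lambda)(u^*-u)\dd x=h\int_\Omega m(u)|\nabla\pi|^p\dd x .\qedhere
\]
\end{proof}

\subsection{Compactness}

We shall pass to a limit twice, both times in the following setting. Let $(r,l)$ be a Bernis pair with $r\le p$, and let $0<N<\gamma=l+r$. Let $m_i\to m$ locally uniformly on $[0,\infty)$, where $0\le m_i(s)\le C(1+s^N)$ and $m>0$ on $(0,\infty)$. Let $u_i\colon[0,\infty)\to H^1(\Omega)$ be non-negative, with $u_i(t)\in\cW_r$ for almost all $t$ and $u_i(0)\to u_0$ in $L_2(\Omega)$, where $E[u_0]<\infty$. Given vector fields $F_i$, put
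\[
\zeta_i=m_i(u_i)^{1/p}F_i,\qquad\xi_i=\Psi(\zeta_i),\qquad j_i=m_i(u_i)^{1/p}\xi_i=m_i(u_i)\Psi(F_i).
\]
We assume that:
\begin{itemize}
\item[(a)] for each $\beta\in\cT$ we have $\beta'(u_i)F_i=\beta'(u_i)F[u_i]$ for large $i$;
\item[(b)] for each $t$ there are $t_i\to t$ with $\int_\Omega(u_i(t)-u_i(0))\varphi\dd x=\iint_{Q_{t_i}}j_i\cdot\nabla\varphi$ for all $\varphi\in C^1(\bar\Omega)$;
\item[(c)] $E[u_i(t)]+\iint_{Q_t}|\zeta_i|^p\le E[u_0]+o(1)$ as $i\to\infty$, uniformly in $t$;
\item[(d)] $\sup_i\int_0^T\cB_{r,l}[u_i]\dd t<\infty$ for all $T$.
\end{itemize}

\begin{proposition}\label{prop:compact}
There are a subsequence and a function $u$, with $u(0)=u_0$ and $u(t)\in\cW_r$ for almost all $t$, such that for all $t,T>0$ and $\beta\in\cT$:
\begin{itemize}
\item[(i)] $u_i\to u$ almost everywhere, $\zeta_i\rightharpoonup\zeta$ in $L_p$ and $\xi_i\rightharpoonup\xi$ in $L_{p'}$. The pair $(u,j)$ with $j=m(u)^{1/p}\xi$ solves the continuity equation, and
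\begin{equation}\label{limitEDI}
E[u(t)]+\max\Bigl\{\iint_{Q_t}|\zeta|^p,\iint_{Q_t}|\xi|^{p'}\Bigr\}\le E[u_0].
\end{equation}
\item[(ii)] $\beta(u_i)\to\beta(u)$ in $L_r(0,T;W^2_r(\Omega))$, and $(\nabla u_i,D^2u_i)\to(\nabla u,D^2u)$ almost everywhere on $\{u>0\}$. Moreover, $R_\beta[u_i]\to R_\beta[u]$ in $L_s(Q_T)$ for $1\le s<r$.
\item[(iii)] $\beta'(u_i)F_i\rightharpoonup\beta'(u)F[u]$ in $L_p(Q_T)$, and $\zeta=m(u)^{1/p}F[u]$ on $\{u>0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{(i)} By (b) and (c), the functions $u_i(t)$ are bounded in $H^1(\Omega)$ uniformly in $i$ and $t$. Since $|\xi_i|^{p'}=|\zeta_i|^p$, we may assume that $\zeta_i$ and $\xi_i$ converge weakly. By (d) and Lemma \ref{lem:elem} (ii), $m_i(u_i)$ is bounded in $L_{\gamma/N}(Q_T)$. Hence $j_i$ is bounded in $L_q(Q_T)$ for some $q>1$, and we may assume $j_i\rightharpoonup j$ there.

Now (b) shows that $u_i(t)$ converges in distributions for every $t$. It therefore converges weakly in $H^1(\Omega)$ and strongly in $L_2(\Omega)$. The limit $u$ satisfies \eqref{CE} and is bounded in $H^1(\Omega)$, so it is continuous with values in $L_2(\Omega)$. By dominated convergence $u_i\to u$ in $L_2(Q_T)$, and almost everywhere along a subsequence. Vitali's theorem gives $m_i(u_i)^{1/p}\to m(u)^{1/p}$ in $L_p(Q_T)$, whence $j=m(u)^{1/p}\xi$. Inequality \eqref{limitEDI} follows from (c) by weak lower semicontinuity and Fatou's lemma.

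\step{(ii)} For large $i$ the factors $\beta'(u_i)m_i(u_i)^{-1/p}$ are uniformly bounded, and they converge almost everywhere. Thus
\begin{equation}\label{weakF}
\beta'(u_i)F_i\rightharpoonup\beta'(u)m(u)^{-1/p}\zeta\quad\text{in }L_p(Q_T).
\end{equation}
By (a), (d) and Lemma \ref{lem:elem} (iii), $\beta(u_i)$ is bounded in $L_r(0,T;W^3_{r,B}(\Omega))$. It converges to $\beta(u)$ in $L_r(Q_T)$. So it converges weakly in the former space and, by interpolation, strongly in $L_r(0,T;W^2_r(\Omega))$. Using $\beta=\beta_\delta$ for a sequence $\delta\to0$ and a diagonal argument, we obtain $u(t)\in\cW_r$ for almost all $t$, and the convergence almost everywhere on $\{u>0\}$. At almost every point of $\{u=0\}$ we have $R_\beta[u_i]=0$ for large $i$. Hence $R_\beta[u_i]\to R_\beta[u]$ almost everywhere. The sequence is bounded in $L_r(Q_T)$, so it converges in $L_s(Q_T)$.

\step{(iii)} Pass to the limit in \eqref{chain3} using (ii), and compare with \eqref{weakF}.
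\end{proof}

\subsection{Chain rule and energy-dissipation equality}

In this subsection we assume \eqref{m2} and write
\[
\cB=\cB_{p,n_1}+\cB_{p,n_2},\qquad\cA[u,j]=\int_{\{u>0\}}\frac{|j|^{p'}}{m(u)^{1/\alpha}}\dd x .
\]
Both $(p,n_1)$ and $(p,n_2)$ are Bernis pairs.

\begin{definition}
A solution $(u,j)$ to the continuity equation is \emph{admissible} if $j=0$ almost everywhere on $\{u=0\}$, $u(t)\in\cW_p$ for almost all $t$, and
\[
\sup_{t\le T}E[u(t)]+\int_0^T\cA[u,j]+D[u]+\cB[u]\dd t<\infty\quad\text{for all }T>0 .
\]
A weak solution $u$ to \eqref{PDE} is a \emph{zero-contact-angle solution} if $u(t)\in\cW_p$ for almost all $t$ and $\cB[u]\in L_1(0,T)$ for all $T>0$.
\end{definition}

\begin{proposition}[Chain rule]\label{prop:chain}
Let $(u,j)$ be admissible and $0\le t_1<t_2$.
\begin{itemize}
\item[(i)] If $H\in C^2([0,\infty))$ and $H''$ has compact support in $(0,\infty)$, then for all $\varphi\in C^1(\bar\Omega)$
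\begin{equation}\label{renorm}
\int_\Omega H(u)\varphi\dd x\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega H'(u)\,j\cdot\nabla\varphi+H''(u)\,(j\cdot\nabla u)\,\varphi\dd x\dd t .
\end{equation}
\item[(ii)] We have $u\in C([0,\infty);H^1(\Omega))$ and
\begin{equation}\label{chainrule}
E[u(t_2)]-E[u(t_1)]=-\int_{t_1}^{t_2}\!\!\int_\Omega j\cdot F[u]\dd x\dd t .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We extend $u$ evenly and $j$ oddly to negative times, which preserves the continuity equation. A subscript $\eps$ denotes mollification in time.

\step{(i) Renormalisation.} Let $\gamma=n_2+p$. By Lemma \ref{lem:elem} (ii), $u\in L_\gamma(0,T;W^1_\gamma(\Omega))$. Thus $m(u)^{1/p}\in L_{p\gamma/n_2}(Q_T)$, while $m(u)^{-1/p}j\in L_{p'}(Q_T)$. Since $\frac{n_2}{p\gamma}+\frac1{p'}=\frac1{\gamma'}$, we get $j\in L_{\gamma'}(Q_T)$. By density, we may test the equation for $(u_\eps,j_\eps)$ with $H'(u_\eps)\varphi$. As $H'(u_\eps)\to H'(u)$ in $L_\gamma(0,T;W^1_\gamma(\Omega))$, the limit $\eps\to0$ gives \eqref{renorm}.

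\step{(ii) The truncated Dirichlet energy.} We adapt the Lions--Magenes argument. Let $\beta\in\cT$ and
\[
v=\beta(u),\qquad J=\beta'(u)j,\qquad S=\beta''(u)\,j\cdot\nabla u .
\]
On $\{u\in\supp\beta'\}\cap Q_T$ we have $j\in L_{p'}$, $\nabla u\in L_{3p}$, $D^2u\in L_{3p/2}$ and $F[u]\in L_p$. Since $\frac1{p'}+\frac1{3p}=1-\frac2{3p}$, it follows that
\begin{equation}\label{duality}
J\in L_{p'}(Q_T),\quad\nabla\Delta v\in L_p(Q_T),\qquad S\in L_{(3p/2)'}(Q_T),\quad\Delta v\in L_{3p/2}(Q_T).
\end{equation}
By \eqref{renorm} and density, $\int\partial_tv_\eps\,\varphi=\int J_\eps\cdot\nabla\varphi+S_\eps\varphi$ for all $\varphi\in W^1_p\cap L_{3p/2}$. Using the Neumann condition for $v_\eps$, we find
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\tfrac12|\nabla v_\eps|^2\dd x=-\int_\Omega\partial_tv_\eps\,\Delta v_\eps\dd x=-\int_\Omega J_\eps\cdot\nabla\Delta v_\eps+S_\eps\Delta v_\eps\dd x .
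\]
The corresponding identity holds for $v_\eps-v_{\eps'}$, and by \eqref{duality} its right-hand side tends to zero in $L_1(0,T)$ as $\eps,\eps'\to0$. Since $v_\eps\to v$ in $L_2(0,T;H^1(\Omega))$ and in $C([0,T];L_2(\Omega))$, this shows that $v_\eps\to v$ in $C([0,T];H^1(\Omega))$. Therefore
\begin{equation}\label{truncE}
\int_\Omega\tfrac12|\nabla v|^2\dd x\,\Big|_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int_\Omega j\cdot\bigl(\beta'(u)\nabla\Delta v+\beta''(u)\Delta v\,\nabla u\bigr)\dd x\dd t .
\end{equation}

\step{(iii) Removing the truncation.} Take $\beta=\beta_\delta$ and put $\chi_\delta=(\beta_\delta')^2$. By \eqref{chain3}, the bracket in \eqref{truncE} differs from $\chi_\delta(u)\nabla\Delta u$ by at most $C\,\Xi[u]\one_{N_\delta}$. Define
\[
H_\delta(s)=G(1)+G'(1)(s-1)+\int_1^s(s-y)\chi_\delta(y)G''(y)\dd y
\]
and $E_\delta[u]=\int_\Omega\frac12\chi_\delta(u)|\nabla u|^2+H_\delta(u)\dd x$. Adding \eqref{renorm} with $H=H_\delta$ and $\varphi=1$ to \eqref{truncE}, we obtain
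\[
\Bigl|E_\delta[u(t_2)]-E_\delta[u(t_1)]+\int_{t_1}^{t_2}\!\!\int_\Omega\chi_\delta(u)\,j\cdot F[u]\dd x\dd t\Bigr|\le C\iint_{Q_{t_2}\cap N_\delta}|j|\,\Xi[u].
\]
By the upper bound in \eqref{m2} and Lemma \ref{lem:elem} (i), $m(u)^{1/p}\Xi[u]\in L_p(Q_T)$. So $|j|\,\Xi[u]$ is integrable, and the right-hand side tends to zero as $\delta\to0$. The function $j\cdot F[u]$ is integrable as well.

Moreover, $G(1)+G'(1)(s-1)\le H_\delta(s)\le G(s)$, and $H_\delta\to G$ pointwise on $[0,\infty)$. At $s=0$ this uses the continuity of $G$. Since $\nabla u(t)=0$ almost everywhere on $\{u(t)=0\}$, we get $E_\delta[u(t)]\to E[u(t)]$ for every $t$. This proves \eqref{chainrule}.

In particular $E[u(\cdot)]$ is continuous. Its two parts are lower semicontinuous in $t$, so each of them is continuous. Together with the weak continuity of $u$ in $H^1(\Omega)$, this gives strong continuity.
\end{proof}

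We can now apply De Giorgi's energy-dissipation principle, cf.\ \cite{AGS}, as is done in \cite{GJL} for positive solutions.

\begin{theorem}[Gradient-flow structure]\label{thm:GF}
Let $d\ge1$ and $\alpha>0$, and assume \eqref{m2}.
\begin{itemize}
\item[(i)] An admissible pair $(u,j)$ satisfies
\begin{equation}\label{DeGiorgi}
E[u(t)]+\int_0^t\tfrac{\alpha}{\alpha+1}\cA[u,j]+\tfrac1{\alpha+1}D[u]\dd\tau\le E[u(0)]\quad\text{for all }t>0
\end{equation}
if and only if $j=m(u)\Psi(F[u])$ almost everywhere.
\item[(ii)] Every zero-contact-angle solution belongs to $C([0,\infty);H^1(\Omega))$ and satisfies
\begin{equation}\label{EDE}
E[u(t_2)]+\int_{t_1}^{t_2}D[u]\dd t=E[u(t_1)]\quad\text{for all }0\le t_1<t_2 .
\end{equation}
\item[(iii)] For every $0\le u_0\in H^1(\Omega)$ with $E[u_0]<\infty$, problem \eqref{PDE} has a zero-contact-angle solution.
\end{itemize}
\end{theorem}

\begin{proof}
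\textbf{(i)} On $\{u>0\}$ put $\xi=m(u)^{-1/p}j$ and $\zeta=m(u)^{1/p}F[u]$. By \eqref{chainrule}, the left-hand side of \eqref{DeGiorgi} minus the right-hand side equals
\[
\iint_{Q_t\cap\{u>0\}}\tfrac1{p'}|\xi|^{p'}+\tfrac1p|\zeta|^p-\xi\cdot\zeta .
\]
The integrand is non-negative, and it vanishes exactly where $\xi=\Psi(\zeta)$.

\step{(ii)} The pair $(u,m(u)\Psi(F[u]))$ has $\cA=D$ and is admissible. So Proposition \ref{prop:chain} applies.

\step{(iii)} Let $h=\sigma=\sigma_i\to0$ and $u^\sigma_0=\min\{\max\{u_0,2\sigma\},1/(2\sigma)\}$. This function lies between $u_0$ and $1$, so $G(u_0^\sigma)\le G(u_0)+G(1)$. Hence $E^\sigma[u^\sigma_0]=E[u_0^\sigma]\to E[u_0]$.

Iterating Lemma \ref{lem:step} gives $u^\sigma_k$ and $F_k^\sigma$ for $k\ge1$. Put $u_i(0)=u_0^\sigma$ and $(u_i,F_i)(t)=(u_k^\sigma,F_k^\sigma)$ for $t\in((k-1)h,kh]$. Then (a)--(c) hold with $m_i=m$ and $t_i=h\lceil t/h\rceil$. Theorem \ref{thm:Bernis} with $g=G_\sigma''(u_i)$ and the lower bound in \eqref{m2} give
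\[
\int_0^T\cB[u_i]\dd t\le C\iint_{Q_T}m(u_i)|F_i|^p+CT\le C(1+T).
\]
So Proposition \ref{prop:compact} applies with $r=p$ and $l=N=n_2$. By its part (ii) and Fatou's lemma, $\cB[u]\in L_1(0,T)$. By its parts (i) and (iii), the limit $(u,j)$ is admissible and satisfies \eqref{DeGiorgi}. Part (i) of the theorem identifies the flux.
\end{proof}

\section{General mobilities: weak solutions to the thin-film equation}\label{sec:general}

Under \eqref{m1} we no longer know that $|j|\,\Xi[u]$ is integrable, and we identify the flux by monotonicity instead. The tool is the following lemma of div-curl type. Splitting at a high level and then projecting is an idea from compensated compactness, cf.\ \cite{FM}. The level-dependent scaling of time and the selection of good levels are taken from parabolic Lipschitz truncation \cite{KL,DRW}.

\begin{lemma}\label{lem:divcurl}
Let $1<s<\min\{p,p'\}$. Let the functions $w_i,S_i$ and the vector fields $\Phi_i,J_i$ be supported in a fixed compact subset of $\R^{1+d}$. Assume that $\rho_i=|\Phi_i|^p+|J_i|^{p'}$ is bounded in $L_1$, that $\partial_tw_i+\Div J_i=S_i$, and that
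\[
w_i\to0,\qquad\nabla\Delta w_i-\Phi_i\to0,\qquad S_i\rightharpoonup0\qquad\text{in }L_s(\R^{1+d}).
\]
Then, along a subsequence,
\[
\limsup_{k\to\infty}\ \limsup_{i\to\infty}\iint_{\{\rho_i\le2^k\}}\Phi_i\cdot J_i\le0 .
\]
\end{lemma}

\begin{proof}
Fix $\lambda\ge1$ and put $\theta=\lambda^{2/p-1}$. Constants $C$ do not depend on $\lambda$, and $o(1)$ refers to $i\to\infty$ with $\lambda$ fixed. We write $\langle\cdot,\cdot\rangle$ for the scalar product in $L_2(\R^{1+d})$.

\step{(i) Two multipliers.} Let $\bP$ and $\bM$ be the Fourier multipliers with symbols
\[
\frac{y\otimes y}{|y|^2}\qquad\text{and}\qquad\frac{|y|^4}{1+\mathrm i\theta\tau+|y|^4},\qquad(\tau,y)\in\R\times\R^d .
\]
By the Marcinkiewicz multiplier theorem \cite[Chapter IV]{St}, both are bounded on $L_q(\R^{1+d})$ for $1<q<\infty$. Rescaling time shows that the norms do not depend on $\theta$. By Plancherel's theorem,
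\begin{equation}\label{pos}
\langle\bM V,(1-\bM)V\rangle\ge0\quad\text{for all }V\in L_2 .
\end{equation}
Let $L=\theta\partial_t+1+\Delta^2$, so that $\bM=\Delta^2L^{-1}$. Since $\nabla\Delta\Div=\Delta^2\bP$, the equation for $w_i$ gives
\[
(1-\bM)\nabla\Delta w_i+\theta\,\bM\bP J_i=\nabla\Delta L^{-1}(\theta S_i+w_i).
\]
The operator $\nabla\Delta L^{-1}$ is convolution with $\one_{\{t>0\}}\theta^{-1}\mathrm e^{-t/\theta}\nabla\Delta\Gamma(t/\theta,x)$, where $\Gamma$ is the biharmonic heat kernel. This function is integrable, since $\|\nabla\Delta\Gamma(t)\|_{L_1}=Ct^{-3/4}$. Approximating it in $L_1$ by test functions, we see that the right-hand side tends to zero strongly in $L_s$. Consequently
\begin{equation}\label{constraints}
(1-\bM)\Phi_i+\theta\,\bM\bP J_i\to0\quad\text{and}\quad(1-\bP)\Phi_i\to0\quad\text{in }L_s .
\end{equation}

\step{(ii) Splitting.} We drop the index $i$. Let $\Phi^g,J^g$ be the restrictions of $\Phi,J$ to $\{\rho\le\lambda\}$, extended by zero, and let $\Phi^b,J^b$ be the remainders. Put $V=\Phi^g-\theta\bP J^g$ and
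\[
R=\Phi^g-\bM V=(1-\bM)\Phi^g+\theta\,\bM\bP J^g .
\]
Then $\Phi^g=R+\bM V$ and $\theta\bP J^g=R-(1-\bM)V$. So \eqref{pos} yields
\[
\theta\langle\Phi^g,J^g\rangle\le\langle R,\theta\bP J^g+\bM V\rangle+\langle(1-\bP)\Phi^g,\theta J^g\rangle .
\]
By \eqref{constraints}, the $L_s$-norms of $R$ and $(1-\bP)\Phi^g$ are at most $C\||\Phi^b|+\theta|J^b|\|_{L_s}+o(1)$. Hence
\begin{equation}\label{goodbad}
\theta\langle\Phi^g,J^g\rangle\le C\bigl\||\Phi^b|+\theta|J^b|\bigr\|_{L_s}\bigl\||\Phi^g|+\theta|J^g|\bigr\|_{L_{s'}}+o(1).
\end{equation}

\step{(iii) Choice of the level.} Let $q=\min\{p,p'\}$ and $\epsilon_0=\min\{1-s/q,\,s'/q'-1\}>0$, and put
\[
I_i(\lambda)=\iint\rho_i\min\{\rho_i/\lambda,\lambda/\rho_i\}^{\epsilon_0}.
\]
By the choice of $\theta$, we have $|\Phi|+\theta|J|\le\lambda^{1/p}\bigl((\rho/\lambda)^{1/p}+(\rho/\lambda)^{1/p'}\bigr)$. The two norms in \eqref{goodbad} are therefore bounded by $2\lambda^{1/p}(I_i(\lambda)/\lambda)^{1/s}$ and $2\lambda^{1/p}(I_i(\lambda)/\lambda)^{1/s'}$. The product of these bounds is $4\theta I_i(\lambda)$, so that
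\[
\iint_{\{\rho_i\le\lambda\}}\Phi_i\cdot J_i\le CI_i(\lambda)+o(1).
\]
Summing two geometric series gives $\sum_kI_i(2^k)\le C\|\rho_i\|_{L_1}\le C$. Pass to a subsequence along which $I_i(2^k)$ converges for every $k\in\mathbb N$. By Fatou's lemma the limits are summable in $k$, and so they tend to zero.
\end{proof}

Given $n$ as in \eqref{m1}, we set
\begin{equation}\label{exponents}
n_*=\max\{n,\alpha\},\qquad r=p\,\frac{n+p}{n_*+p},\qquad l=\frac{n_*r}p,\qquad\text{so that }\gamma=l+r=n+p .
\end{equation}
If $n\ge\alpha$, then $(r,l)=(p,n)$. If $n<\alpha$, then $\frac{p^2}{2p-1}<r<p$ and $r-1<l<r$. In both cases $(r,l)$ is a Bernis pair with $\frac p2<r\le p$.

\begin{theorem}[Global existence]\label{thm:main}
Let $\Omega\subset\R^d$, $d\ge1$, be a smooth bounded domain and let $\alpha>0$. Let $G\in C([0,\infty))\cap C^2((0,\infty))$ be convex and non-negative, and let $m\in C([0,\infty))$ satisfy $m(0)=0$ and \eqref{m1}. Then, for every $0\le u_0\in H^1(\Omega)$ with $E[u_0]<\infty$, problem \eqref{PDE} has a global non-negative weak solution $u$ in the sense of Definition \ref{def:weak}. It satisfies
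\begin{equation}\label{EDI}
E[u(t)]+\int_0^t\int_{\{u(\tau)>0\}}m(u)|\nabla\Delta u-G''(u)\nabla u|^{\alpha+1}\dd x\dd\tau\le E[u_0]\quad\text{for all }t\ge0 .
\end{equation}
Moreover, with $(r,l)$ as in \eqref{exponents}, we have $u(t)\in\cW_r$ for almost all $t$ and $\cB_{r,l}[u]\in L_1(0,T)$ for all $T>0$.
\end{theorem}

\begin{proof}
\textbf{(i) Approximation.} For $i\in\mathbb N$ let
\[
m_i(s)=\min\bigl\{\max\{m(s),s^{n_*}/i\},\,i\,s^{n_*}\bigr\}.
\]
Each $m_i$ satisfies \eqref{m2} with $n_1=n_2=n_*$. The value $m_i(s)$ lies between $m(s)$ and $s^{n_*}$, and on each compact subset of $(0,\infty)$ we have $m_i=m$ for large $i$. Hence $m_i\to m$ locally uniformly on $[0,\infty)$. After replacing $N$ by $\max\{N,n_*\}<\gamma$, we also have $m_i(s)\le C(1+s^N)$.

Let $u_i$ be a zero-contact-angle solution with mobility $m_i$ and initial value $u_0$, and let $F_i=F[u_i]$. By Theorem \ref{thm:GF}, such solutions exist and satisfy (a)--(c).

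\step{(ii) Uniform bounds.} Where $u_i\le1$, we have $m_i(u_i)\ge cu_i^{n_*}$ and $u_i^l|F_i|^r=(u_i^{n_*}|F_i|^p)^{r/p}$. Where $u_i\ge1$, we have $m_i(u_i)\ge cu_i^n$ and $u_i^l|F_i|^r=(u_i^n|F_i|^p)^{r/p}(u_i^\gamma)^{1-r/p}$. Thus
\[
u_i^l|F_i|^r\le Cm_i(u_i)|F_i|^p+1+u_i^\gamma,
\]
with $C$ independent of $i$. Furthermore, $\cB_{r,l}[u_i]\le\cB_{p,n_*}[u_i]+2|\Omega|$ is finite for almost all $t$. We apply Theorem \ref{thm:Bernis} with $g=G''(u_i)$ and absorb $\int u_i^\gamma$ by Lemma \ref{lem:elem} (ii). This gives (d).

Let $u,\xi,j$ be the limits from Proposition \ref{prop:compact}. That proposition and Fatou's lemma yield \eqref{EDI} and $\cB_{r,l}[u]\in L_1(0,T)$. It remains to show that $\xi=\Psi(m(u)^{1/p}F[u])$ on $\{u>0\}$, for then $j=m(u)\Psi(F[u])$.

\step{(iii) Localisation.} Fix $\beta\in\cT$ and $\eta\in C_c^\infty(Q_T)$. Put
\[
a_i=\eta\beta'(u_i),\qquad a=\eta\beta'(u),\qquad\tilde F=F[u]\one_{\{u\in\supp\beta'\}}\in L_p(Q_T),
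\]
and
\[
w_i=\eta\bigl(\beta(u_i)-\beta(u)\bigr),\qquad\Phi_i=a_i(F_i-\tilde F),\qquad J_i=a_ij_i-aj .
\]
By Proposition \ref{prop:compact}, $\Phi_i\rightharpoonup0$ in $L_p$ and $J_i\rightharpoonup0$ in $L_{p'}$. Since $3r>p$, we can choose $1<s<\min\{r,p'\}$ with $\frac1s\ge\frac1{3r}+\frac1{p'}$. Then $w_i\to0$ in $L_s$. By \eqref{chain3}, the difference $\nabla\Delta w_i-\Phi_i$ is the sum of $(a_i-a)\tilde F$, of $\eta(R_\beta[u_i]-R_\beta[u])$, and of terms with at most two derivatives of $\beta(u_i)-\beta(u)$. It therefore tends to zero in $L_s$.

By \eqref{renorm},
\[
\partial_t\beta(u_i)+\Div\bigl(\beta'(u_i)j_i\bigr)=\beta''(u_i)\,j_i\cdot\nabla u_i ,
\]
and the right-hand side is bounded in $L_s(Q_T)$ by (c) and (d). Its distributional limit $\partial_t\beta(u)+\Div(\beta'(u)j)$ thus belongs to $L_s(Q_T)$ too. So $S_i=\partial_tw_i+\Div J_i$ is bounded in $L_s$ and tends to zero in distributions, hence weakly in $L_s$. All assumptions of Lemma \ref{lem:divcurl} are satisfied.

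\step{(iv) Identification of the flux.} Consider
\[
\Theta_i=a_i^2m_i(u_i)\bigl(\Psi(F_i)-\Psi(\tilde F)\bigr)\cdot(F_i-\tilde F)\ge0 .
\]
We have $\Theta_i=\Phi_i\cdot J_i-\Phi_i\cdot g_i$, where $g_i=a_im_i(u_i)\Psi(\tilde F)-aj$ converges strongly in $L_{p'}$. In particular $\iint\Phi_i\cdot g_i\to0$. The sets $\{\rho_i>2^k\}$ have measure at most $C2^{-k}$, and $|g_i|^{p'}$ is equi-integrable. So the integral of $|\Phi_i\cdot g_i|$ over these sets tends to zero as $k\to\infty$, uniformly in $i$. Lemma \ref{lem:divcurl} now gives, along a subsequence,
\[
\lim_{k\to\infty}\limsup_{i\to\infty}\iint_{\{\rho_i\le2^k\}}\Theta_i=0 .
\]
Hence $\Theta_i\to0$ in measure, and almost everywhere along a further subsequence. On $\{a\ne0\}$ we have $a_i^2m_i(u_i)\to a^2m(u)>0$. The strict monotonicity of $\Psi$ implies that $F_i\to F[u]$ almost everywhere on this set. Consequently $\xi_i\to\Psi(m(u)^{1/p}F[u])$ almost everywhere there, which identifies the weak limit $\xi$ on $\{a\neq0\}$. Countably many such sets cover $\{u>0\}$ up to a null set, and the theorem follows.
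\end{proof}

\section{Convergence to the flat film and lift-off}\label{sec:lift}

In this section $\Omega$ is convex, $G\equiv0$ and $m(s)=s^n$ with $\frac\alpha2<n<2\alpha+1$. We also assume that $\alpha+1\ge\frac{2d}{d+4}$, which is no restriction if $d\le4$. The constants $c,C>0$ depend only on $\alpha$, $n$ and $\Omega$.

\begin{theorem}\label{thm:lift}
Let $u$ be any zero-contact-angle solution to \eqref{PDE} with $M=\bar u_0>0$.
\begin{itemize}
\item[(i)] If $\alpha<1$, then $u(t)\equiv M$ for all $t\ge CM^{-n}E[u_0]^{(1-\alpha)/2}$. If $\alpha=1$, then $E[u(t)]\le E[u_0]\mathrm e^{-cM^nt}$. If $\alpha>1$, then $E[u(t)]\le C(M^nt)^{-2/(\alpha-1)}$.
\item[(ii)] Let $n+\alpha>1$, and let $d=1$ or $\alpha<1$. Then, regardless of $E[u_0]$,
\[
u(t,\cdot)\ge\tfrac M2\quad\text{for all }t\ge CM^{1-n-\alpha}.
\]
\item[(iii)] If $d\le3$, then for every $T\geq 0$ the set of times $t\ge T$ with $\operatorname{ess\,inf}_\Omega u(t)<\frac M2$ has measure at most $CM^{-n-\alpha-1}E[u(T)]$.
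\end{itemize}
\end{theorem}

For $d=1$ and initial values near a constant, the three regimes in (i) were found in \cite{JLN}. The theorem is a consequence of the following lower bounds for the dissipation.

\begin{lemma}\label{lem:diss}
Let $u\in\cW_p$ with $\cB_{p,n}[u]<\infty$ and $\bar u=M>0$, and put $\gamma=n+p$. Then $D[u]\ge cM^nE[u]^{p/2}$. If $\gamma\ge2$, then $D[u]\ge cE[u]^{\gamma/2}$. If $d\le3$ and $\operatorname{ess\,inf}u<\frac M2$, then $D[u]\ge cM^\gamma$.
\end{lemma}

\begin{proof}
All three inequalities are homogeneous of degree $\gamma$, so we may take $M=1$. Write $D=D[u]$. By Theorem \ref{thm:Bernis}, $\cB_{p,n}[u]\le CD$. Formula \eqref{chain3} gives
\[
\bigl|\nabla\Delta\bigl(\beta_\delta(u)^{\gamma/p}\bigr)\bigr|\le Cu^{n/p}\bigl(|\nabla\Delta u|+\Xi[u]\bigr).
\]
We use Lemma \ref{lem:elem} (i) and \eqref{ADN}, and let $\delta\to0$. It follows that $v=u^{\gamma/p}$ satisfies
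\begin{equation}\label{vW3}
\|v-\bar v\|_{W^3_p}\le CD^{1/p}.
\end{equation}
By Jensen's inequality $\bar v\ge1$. Hence $\bar v-v\ge\frac12$ on $\Sigma=\{u<\frac12\}$. For $d\le3$ we have $W^3_p\subset L_\infty$, and the third claim follows.

The condition $p\ge\frac{2d}{d+4}$ ensures that $W^3_p$ embeds into $H^1$ and into $L_{4p/(3p-2)}$. Thus \eqref{vW3} and Chebyshev's inequality give $|\Sigma|\le CD^{4/(3p-2)}$. Since $n<2p$, we also have $\int_\Sigma|\nabla u|^{3p}\le\cB_{p,n}[u]\le CD$. Outside $\Sigma$ we have $|\nabla u|\le C|\nabla v|$. Altogether,
\[
\int_\Omega|\nabla u|^2\dd x\le C\int_\Omega|\nabla v|^2\dd x+CD^{\frac2{3p}}|\Sigma|^{\frac{3p-2}{3p}}\le CD^{2/p},
\]
which is the first claim. Finally, $p<\gamma<3p$ implies $|\nabla u|^\gamma\le u^n|\nabla u|^p+u^{n-2p}|\nabla u|^{3p}$. The first summand is a multiple of $|\nabla v|^p$. So $\int|\nabla u|^\gamma\le CD$, and the second claim follows from H\"older's inequality.
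\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
By \eqref{EDE}, the function $E(t)=E[u(t)]$ is absolutely continuous with $E'=-D[u]$. Lemma \ref{lem:diss} applies to $u(t)$ for almost all $t$.

\step{(i)} Integrate $E'\le-cM^nE^{(\alpha+1)/2}$.

\step{(ii)} Here $\gamma>2$, and $E'\le-cE^{\gamma/2}$ gives $E(t)\le Ct^{-2/(\gamma-2)}$. Hence $E(t)\le\eps M^2$ for $t\ge C_\eps M^{1-n-\alpha}$. If $d=1$, the claim follows from $\|u-M\|_{L_\infty}^2\le CE[u]$ for small $\eps$. If $\alpha<1$, take $\eps=1$. By (i), the solution is constant after an additional time $CM^{1-n-\alpha}$.

\step{(iii)} At almost all such times $D[u]\ge cM^{n+\alpha+1}$, while $\int_T^\infty D[u]\dd t\le E[u(T)]$.
\end{proof}

\end{document}
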